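\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RHom}{\mathop{\bR\mathrm{Hom}}\nolimits}
\newcommand{\RGamma}{\mathop{\bR\Gamma}\nolimits}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scL}{\mathcal{L}}
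\newcommand{\scM}{\mathcal{M}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\scW}{\mathcal{W}}
\newcommand{\scZ}{\mathcal{Z}}

\title{Tilting generators via Castelnuovo--Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Toda and Uehara constructed a tilting generator from a suitable ample
line bundle on a scheme which is projective, with fibers of dimension at
most two, over an affine base. We give a short proof of their theorem
by taking successive kernels of evaluation maps. The proof works over
any Noetherian ring and in any fiber dimension, as long as the structure
sheaf is $1$-regular.
\end{abstract}

\section{Introduction}

A tilting generator $\scE$ on a variety $X$ identifies the derived
category of coherent sheaves on $X$ with that of modules over
$\End_X(\scE)$. The first examples are due to Beilinson \cite{Bei},
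who found two of them on $\bP^n$:
\begin{equation}\label{eqn:beilinson}
\bigoplus_{k=0}^n\scO_{\bP^n}(-k)
\qquad\text{and}\qquad
\bigoplus_{k=0}^n\Omega^k_{\bP^n}(k).
\end{equation}
Van den Bergh \cite[Theorem A]{VdB} obtained a tilting generator on $X$
whenever $f\colon X\to Y$ is projective, $Y$ is Noetherian and affine,
$\bR f_*\scO_X=\scO_Y$, and the fibers have dimension at most one.
Toda and Uehara reached the next dimension.

\begin{thm}[{\cite[Theorems 1.2 and 6.1]{TU}}]\label{thm:TU}
Let $R$ be a finitely generated algebra over a field or a complete
Noetherian local ring, and let $f\colon X\to Y=\Spec R$ be projective,
with fibers of dimension at most two and $\bR f_*\scO_X=\scO_Y$.
If $\bR^2f_*\scL^{-1}=0$ for some ample, globally generated line bundle
$\scL$, then some vector bundle on $X$ is a tilting generator of
$D^-(X)$.
\end{thm}

Their proof is modeled on the first bundle in \eqref{eqn:beilinson}.
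It corrects $\scL^{-1}$ by a universal extension, and $\scL^{-2}$ by a
cone made from a truncated resolution over an endomorphism algebra.
The result is shown to be a tilting vector bundle by gluing
t-structures. The gluing needs an adjoint functor obtained from
Grothendieck duality, which accounts for the hypothesis on $R$. It also
needs a condition on unbounded complexes \cite[Assumption 4.8]{TU},
whose verification is a separate argument with hyperplane sections,
formal functions and duality. The later account in \cite[\S 2.3]{Hara}
follows the same route, and we know of no other proof in the literature.

In this paper we take the second bundle in \eqref{eqn:beilinson} as the
model, and none of these tools is then needed. We prove the following
stronger statement.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ be projective over a Noetherian ring $R$, with fibers of
dimension at most $n$. Let $\scL$ be an ample, globally generated line
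bundle such that $H^i(X,\scL^{1-i})=0$ for all $i>0$. Put
$$
\scM_0=\scO_X,\qquad
\scM_{k+1}=\ker\bigl(\scO_X^{\oplus r_k}\to\scM_k\otimes\scL\bigr),
$$
where the map is given by any finite set of generators of the $R$-module
$H^0(X,\scM_k\otimes\scL)$. Then $\bigoplus_{k=0}^n\scM_k$ is a vector
bundle and a tilting generator of $D^-(X)$.
\end{thm}

\noindent
For $n=2$ the hypothesis reads $H^1(X,\scO_X)=H^2(X,\scL^{-1})=0$, so
Theorem \ref{thm:TU} follows at once. For general $n$ we recover
\cite[Theorem 4.16]{TU} without its Assumption 4.8.

The ingredients are classical. The recursion defining $\scM_k$ is that
of Quillen's canonical resolution on a projective bundle
\cite[\S 8]{Qui}. For a very ample line bundle on a projective variety,
the regularity of the kernels (Claim \ref{cla:regular}) is contained in
Arapura's \cite[Lemma 3.1 and Corollary 3.2]{Ara}. Syzygy bundles of
this kind occur in Kapranov's exceptional collections on quadrics
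\cite{Kap} and in Kawamata's resolution of the diagonal \cite{Kaw}; see
also \cite[\S 9]{IKU} for non-commutative quadrics, and \cite{VdB} for
$n=1$. What we add is the observation that $1$-regularity of $\scO_X$
alone makes their sum a tilting generator, over any Noetherian ring, and
that this covers the situation of \cite{TU}.

In \S\ref{section:ample} we reprove two known lemmas, so that the
argument depends only on textbook facts about coherent cohomology.
Theorem \ref{thm:intro} is proved in \S\ref{section:construction}, and
Theorem \ref{thm:TU} is read off in \S\ref{section:two}. As an
illustration, \S\ref{section:quadric} treats cotangent bundles of
quadrics, including the example $T^*G(2,4)$ of \cite{TU}.

\paragraph{Notation and Conventions.}
Throughout, $R$ is a commutative Noetherian ring,
$f\colon X\to Y=\Spec R$ is a projective morphism whose fibers have
dimension at most $n$, and $\scL$ is an ample, globally generated line
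bundle on $X$. We write $\scF(j)=\scF\otimes\scL^j$ and
$H^i(\scF)=H^i(X,\scF)$. For coherent $\scF$, the $R$-module $H^i(\scF)$
is finitely generated, its associated sheaf is $\bR^if_*\scF$, and it
vanishes for $i>n$ \cite[III.5.2, III.8.5, III.11.2]{Har}.

A vector bundle is a locally free coherent sheaf, and $D^-(X)$ is the
bounded above derived category of coherent sheaves. As in \cite{TU}, a
vector bundle $\scE$ is \emph{tilting} if $\Ext^i_X(\scE,\scE)=0$ for
all $i>0$, and it is a \emph{generator} of $D^-(X)$ if the only
$\scK\in D^-(X)$ with $\RHom_X(\scE,\scK)=0$ is zero.


\section{Two lemmas on ample line bundles}\label{section:ample}

Choose a free $R$-module $V$ of finite rank and a surjection
$V\otimes_R\scO_X\to\scL$. The Koszul complex
$$
\cdots\to\Lambda^2V\otimes\scL^{-2}\to V\otimes\scL^{-1}\to\scO_X\to0
$$
is exact, so it breaks into short exact sequences of vector bundles
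\begin{equation}\label{eqn:koszul}
0\to\scZ_{p+1}\to\Lambda^{p+1}V\otimes\scL^{-p-1}\to\scZ_p\to0
\qquad(p\ge0),
\end{equation}
where $\scZ_0=\scO_X$ and $\scZ_p=0$ for $p\gg0$.

\begin{defn}
A coherent sheaf $\scF$ on $X$ is \emph{$1$-regular} if
$H^i(\scF(1-i))=0$ for all $i>0$.
\end{defn}

The first lemma is Mumford's \cite[Lecture 14]{Mum}. The usual proof by
the Koszul complex (cf.\ \cite[\S 1.8]{Laz}) works over $R$.

\begin{lem}\label{lem:mumford}
Let $\scF$ be $1$-regular. Then
\begin{enumerate}
\item[(i)] $H^i(\scF(j))=0$ whenever $i>0$ and $i+j>0$;
\item[(ii)] $\scF(1)$ is globally generated.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i>0$. Tensoring \eqref{eqn:koszul} with $\scF(p+2-i)$ and using
$H^i(\scF(1-i))=0$, we get an injection
$$
H^i(\scZ_p\otimes\scF(p+2-i))\hookrightarrow
H^{i+1}(\scZ_{p+1}\otimes\scF(p+2-i)).
$$
The target is the source with $(p,i)$ replaced by $(p+1,i+1)$.
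Since $\scZ_p=0$ for $p\gg0$, all these groups vanish.

The case $p=0$ says that $\scF(1)$ is $1$-regular. Hence so is $\scF(j)$
for every $j\ge0$, which is (i). The case $p=i=1$ gives
$H^1(\scZ_1\otimes\scF(2))=0$, so
$V\otimes H^0(\scF(1))\to H^0(\scF(2))$ is surjective. Applying this to
$\scF,\scF(1),\ldots$, we see that
$V^{\otimes j}\otimes H^0(\scF(1))\to H^0(\scF(j+1))$ is surjective for
all $j\ge0$. For $j\gg0$ the sheaf $\scF(j+1)$ is globally generated,
and therefore $H^0(\scF(1))\otimes_R\scL^j\to\scF(j+1)$ is surjective.
Twisting by $\scL^{-j}$ gives (ii).
\end{proof}

The second lemma, and the idea of its proof, are Van den Bergh's
\cite[Lemma 3.2.2]{VdB}.

\begin{lem}\label{lem:generation}
If $\scK\in D^-(X)$ satisfies $\RGamma(\scK(j))=0$ for $n+1$ consecutive
integers $j$, then $\scK=0$.
\end{lem}

\begin{proof}
Compose the connecting morphisms of \eqref{eqn:koszul}:
$$
\delta\colon\scO_X=\scZ_0\to\scZ_1[1]\to\cdots\to\scZ_{n+1}[n+1].
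$$
We have $\delta=0$, because $H^{n+1}(\scZ_{n+1})=0$. The cone of the
$p$-th arrow is a shift of $\Lambda^pV\otimes\scL^{-p}$. So if
$\RGamma(\scK(j-p))=0$ for $1\le p\le n+1$, then the functor
$\RGamma(-\otimes\scK(j))$ takes $\delta$ to an isomorphism, and
$\RGamma(\scK(j))=0$. If instead $\RGamma(\scK(j+p))=0$ for
$1\le p\le n+1$, the functor $\RHom_X(-,\scK(j))$ gives the same
conclusion. Hence $\RGamma(\scK(j))=0$ for all $j\in\bZ$.

As $\scL$ is ample, $X$ is covered by affine open sets
$X_s=\{s\ne0\}$ with $s\in H^0(\scL^d)$, $d>0$. For each of them and
each $q$,
$$
\Gamma(X_s,\scH^q(\scK))=\bH^q(X_s,\scK)
=\varinjlim_j\bH^q(X,\scK(jd))=0.
$$
Here the transition maps are multiplication by $s$, and the middle
equality comes from the \v{C}ech complex of a finite affine cover of
$X$. Thus $\scK=0$.
\end{proof}


\section{Main construction}\label{section:construction}

\subsection{Setting}

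In this section we assume that $\scO_X$ is $1$-regular, that is,
\begin{equation}\label{eqn:hyp}
H^i(\scL^{1-i})=0\qquad\text{for all }i>0.
\end{equation}

\subsection{Orientation}

On $\bP^n$, the bundles $\Omega^k(k)$ are linked by the exact sequences
$$
0\to\Omega^{k+1}(k+1)\to\scO^{\oplus\binom{n+1}{k+1}}
\to\Omega^k(k+1)\to0,
$$
in which the surjection is the evaluation of global sections. We build
such sequences on $X$. Each resulting bundle will be $1$-regular, and
will have no higher $\Ext$ into any $1$-regular sheaf. These two
properties make their direct sum tilting.

\subsection{Inductive construction of syzygy bundles}

\begin{step}
Construction of $\scM_k$.
\end{step}

Start with $\scM_0=\scO_X$. Given a $1$-regular vector bundle $\scM_k$,
choose finitely many generators of the $R$-module $H^0(\scM_k(1))$, say
$r_k$ of them. They generate the sheaf $\scM_k(1)$ by
Lemma \ref{lem:mumford}(ii), so we obtain an exact sequence
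\begin{equation}\label{eqn:syzygy}
0\to\scM_{k+1}\to\scO_X^{\oplus r_k}\to\scM_k(1)\to0.
\end{equation}
Being the kernel of a surjection of vector bundles, $\scM_{k+1}$ is a
vector bundle. The next claim allows us to continue.

\begin{cla}\label{cla:regular}
$\scM_{k+1}$ is $1$-regular.
\end{cla}

\begin{proof}
The surjection in \eqref{eqn:syzygy} is surjective on global sections,
and $H^1(\scO_X)=0$. Hence $H^1(\scM_{k+1})=0$. For $i\ge2$, the outer
terms of the exact sequence
$$
H^{i-1}(\scM_k(2-i))\to H^i(\scM_{k+1}(1-i))\to
H^i(\scL^{1-i})^{\oplus r_k}
$$
vanish, because $\scM_k$ and $\scO_X$ are $1$-regular.
\end{proof}

We now have $1$-regular vector bundles $\scM_k$ for all $k\ge0$. Put
$$
\scE=\scM_0\oplus\scM_1\oplus\cdots\oplus\scM_n.
$$

\begin{step}
$\scE$ is tilting.
\end{step}

\begin{cla}\label{cla:ext}
If $\scF$ is $1$-regular, then $\Ext^i_X(\scM_k(j),\scF)=0$ for all
$k\ge0$ and all $i>j\ge0$.
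\end{cla}

\begin{proof}
For $k=0$ the group is $H^i(\scF(-j))$, which is zero by
Lemma \ref{lem:mumford}(i). Twisting \eqref{eqn:syzygy} by $\scL^j$
gives the exact sequence
$$
\Ext^i_X(\scM_0(j),\scF)^{\oplus r_k}\to\Ext^i_X(\scM_{k+1}(j),\scF)
\to\Ext^{i+1}_X(\scM_k(j+1),\scF),
$$
and the claim follows by induction on $k$.
\end{proof}

Taking $j=0$ and $\scF=\scE$, we get $\Ext^i_X(\scE,\scE)=0$ for all
$i>0$.

\begin{step}
$\scE$ is a generator.
\end{step}

Let $\scK\in D^-(X)$ satisfy $\RHom_X(\scE,\scK)=0$.

\begin{cla}\label{cla:generation}
$\RHom_X(\scM_k(j),\scK)=0$ for all $j,k\ge0$ with $j+k\le n$.
\end{cla}

\begin{proof}
For $j=0$ this is the assumption on $\scK$. We pass from $j$ to $j+1$ by
means of the twist
$$
0\to\scM_{k+1}(j)\to\scM_0(j)^{\oplus r_k}\to\scM_k(j+1)\to0
$$
of \eqref{eqn:syzygy}.
\end{proof}

Taking $k=0$, we get $\RGamma(\scK(-j))=0$ for $0\le j\le n$, so
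$\scK=0$ by Lemma \ref{lem:generation}. The three steps together prove
our result.

\begin{thm}\label{thm:main}
If \eqref{eqn:hyp} holds, then the vector bundle
$\scE=\bigoplus_{k=0}^n\scM_k$ is a tilting generator of $D^-(X)$.
\end{thm}


\section{The case of two-dimensional fibers}\label{section:two}

\subsection{The theorem of Toda and Uehara}

\begin{proof}[Proof of Theorem \ref{thm:TU}]
Condition \eqref{eqn:hyp} holds for $i=1$ since $\bR^1f_*\scO_X=0$, for
$i=2$ since $\bR^2f_*\scL^{-1}=0$, and for $i\ge3$ since the fibers have
dimension at most two. By Theorem \ref{thm:main}, the vector bundle
$\scO_X\oplus\scM_1\oplus\scM_2$ is a tilting generator of $D^-(X)$.
\end{proof}

\begin{rem}
We used neither the equality $f_*\scO_X=\scO_Y$ nor any property of $R$
other than being Noetherian. Like the bundle of \cite{TU}, ours has
$\scO_X$ as a direct summand, which is what the application to
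non-commutative crepant resolutions in \cite[Appendix A]{TU} requires.
The two bundles differ in general, as \eqref{eqn:beilinson} shows for
$\bP^2$, and we do not discuss the perverse hearts of \cite[\S 5]{TU}.
\end{rem}

\subsection{Fibers of other dimensions}

The same check gives Van den Bergh's tilting generator when $n=1$, and
shows that Assumption 4.8 can be deleted from \cite[Theorem 4.16]{TU}.

\begin{cor}
Suppose that $\bR f_*\scO_X=\scO_Y$, and that $\bR^if_*\scL^{-j}=0$ for
$i\ge2$ and $0<j<n$. Then some vector bundle on $X$ is a tilting
generator of $D^-(X)$.
\end{cor}

\begin{proof}
Condition \eqref{eqn:hyp} holds for $i=1$ by the first hypothesis, for
$2\le i\le n$ by the second with $j=i-1$, and for $i>n$ by the bound on
the fibers. Apply Theorem \ref{thm:main}.
\end{proof}


\section{The cotangent bundle of a quadric}\label{section:quadric}

Let $Q=\{\sum x_a^2=0\}\subset\bP^{n+1}_{\bC}$ be the smooth quadric of
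dimension $n\ge2$, polarized by $\scO_Q(1)$. Recall that
$H^i(\scO_Q(j))=0$ if $0<i<n$, and also if $i=n$ and $j>-n$. In
particular $\scO_Q$ is $1$-regular.

\begin{lem}\label{lem:quadric}
$\Sym^mT_Q$ is $1$-regular for every $m\ge0$.
\end{lem}

\begin{proof}
Put $\scS_m=\Sym^m(T_{\bP^{n+1}}|_Q)$, and let $U$ be the vector space
with basis $y_a=\partial/\partial x_a$. For $m\ge1$, the Euler sequence
and the normal bundle sequence give exact sequences
\begin{gather}
0\to\Sym^{m-1}U\otimes\scO_Q(m-1)\to\Sym^mU\otimes\scO_Q(m)
\to\scS_m\to0,\label{eqn:euler}\\
0\to\Sym^mT_Q\to\scS_m\to\scS_{m-1}(2)\to0.\label{eqn:normal}
\end{gather}
By \eqref{eqn:euler}, every $\scS_m$ is $1$-regular. Then
\eqref{eqn:normal} and Lemma \ref{lem:mumford}(i) give
$H^i((\Sym^mT_Q)(1-i))=0$ for $i\ge2$.

For $i=1$ we need $H^0(\scS_m)\to H^0(\scS_{m-1}(2))$ to be surjective.
Polynomials in $\bC[x,y]$ of bidegree $(m,m)$ define sections of
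$\scS_m$. Those of bidegree $(m+1,m-1)$ define all the sections of
$\scS_{m-1}(2)$, by \eqref{eqn:euler}, the vanishing of
$H^1(\scO_Q(m))$ and the projective normality of $Q$. Up to a non-zero
scalar, our map is induced by $\sum x_a\,\partial/\partial y_a$. This is
the raising operator of the action of $\mathfrak{sl}_2$ on forms of
degree $2m$ whose weight is $\deg_x-\deg_y$, so it maps the weight $0$
space onto the weight $2$ space.
\end{proof}

\begin{thm}
Let $\scW$ be either $\Omega_Q$ or the middle term of an exact sequence
$0\to\Omega_Q\to\scW\to\scO_Q\to0$. Let $\pi\colon X\to Q$ be its total
space, and put $\scL=\pi^*\scO_Q(1)$. Then Theorem \ref{thm:main}
applies to $X$ and $\scL$. In particular, some vector bundle on $X$ is a
tilting generator of $D^-(X)$.
\end{thm}

\begin{proof}
The bundle $\scW^\vee$ is globally generated, because $T_Q$ is and
$H^1(\scO_Q)=0$. Hence $X$ is a closed subscheme of $Q\times\bA^N$ for
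some $N$. So $X$ is projective over $\bA^N$ with fibers of dimension at
most $n$, and $\scL$ is ample and globally generated. We have
$$
H^i(X,\scL^{1-i})=\bigoplus_{m\ge0}H^i\bigl(Q,(\Sym^m\scW^\vee)(1-i)\bigr).
$$
Each $\Sym^m\scW^\vee$ has a finite filtration whose quotients are
symmetric powers of $T_Q$, so \eqref{eqn:hyp} follows from
Lemma \ref{lem:quadric}.
\end{proof}

For $n=4$ we have $Q=G(2,4)$, and we recover
\cite[Theorem 7.3 and Corollary 7.4]{TU} without the Bott theorem.
Tilting generators on symplectic resolutions such as $T^*Q$ also arise
from Kaledin's quantization method \cite{Kal}, and explicit ones on
$T^*G(2,4)$ are given in \cite{SW} and \cite{Tseu}.


\end{document}
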